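# A Pieri rule for cyclotomic rational Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shan's crystal describes the head of a simple module induced from $G(l,1,n)$ to $G(l,1,n+1)$ in cyclotomic category $\mathcal O$. We extend this branching rule to induction from $G(l,1,n)\times S_m$ for every $m$. If the $S_m$-factor is the simple module with trivial lowest weight, the head and socle are multiplicity-free, and we describe them explicitly by crystal operators. For an arbitrary simple $S_m$-factor, each branching multiplicity is a Littlewood–Richardson coefficient times a branching multiplicity for an explicit Ariki–Koike algebra.

## 1. Introduction

### 1.1. Setting

We keep the parameters of [Sh]: integers $l\ge1$ and $e\ge2$, a charge $\mathbf s\in\mathbb Z^l$, and $q=\exp(2\pi\sqrt{-1}/e)$. Let $W_n=G(l,1,n)$, let $\mathcal O_n$ be its category $\mathcal O$, and put $\mathcal O=\bigoplus_n\mathcal O_n$. The simple modules $L(\lambda)$ and standard modules $\Delta(\lambda)$ are indexed by $l$-partitions.

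Let $\mathcal O^A_m$ be the category for $S_m$, that is, the case $l=1$. Denote its simple modules by $M_\nu$, and put $V=M_{(1)}$ and $C=M_{(e)}$. For $N\in\mathcal O_n$ and $M\in\mathcal O_m^A$, define
$$N*M=\operatorname{Ind}_{W_n\times S_m}^{W_{n+m}}(N\boxtimes M),$$
using Bezrukavnikov–Etingof induction [BE]. By adjunction, finding the heads of the modules $L(\mu)*M_\nu$ is equivalent to finding the socles of restrictions of simple modules to $W_n\times S_m$.

A simple $L\in\mathcal O_n$ is *cuspidal* if its restriction to $W_{n-m}\times S_m$ vanishes for all $1\le m\le n$. For $l\ge2$ this means that $L$ is finite-dimensional, and for $l=1$ it means that $n=0$. For cuspidal $L$, the integers $\Lambda_i=\langle\operatorname{wt}L,\alpha_i^\vee\rangle$, $i\in\mathbb Z/e$, are nonnegative with sum $l$. Write $\Lambda=\Lambda(L)$ for this tuple. Let $H_a^\Lambda$ be the quotient of the affine Hecke algebra $\widehat H_a$ by $\prod_i(X_1-q^i)^{\Lambda_i}$. We write $H(S_m)$ for the finite Hecke algebra.

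### 1.2. Previous results

* **The case $M=V$.** Shan [Sh, Theorem 6.3] proved that the branching graph is a crystal $(\tilde e_i,\tilde f_i)$ isomorphic to that of the Fock space. Losev [Lo1] computed it on $l$-partitions.
* **The case $M=M_{e\tau}$.** Shan and Vasserot [SV] introduced these functors, analysed them on cuspidal modules $L$, and computed $\operatorname{End}(L*C^{*b})$. Losev [Lo2] derived from them an $\mathfrak{sl}_\infty$-crystal commuting with Shan's. It is computed combinatorially in [Lo2, GN].
* **Harish-Chandra series.** Losev and Shelley-Abrahamson [LS] developed the general theory. They gave presentations of the endomorphism algebras for Coxeter groups, hence for $l\le2$, extending Wilcox [Wi].
* **Hecke algebras at generic $q$.** Chan [Ch1, Ch2] proved a Pieri rule for affine Hecke algebras in terms of ordered sequences of segments. His proof uses branching laws for $p$-adic groups, and [Ch2, §1] leaves the modular case outside its scope.

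The first two items give the following labels, whose existence is also reproved in §4. Write
$$\lambda=\tilde f_{i_1}\cdots\tilde f_{i_a}\lambda',$$
with $\lambda'$ a highest weight vertex. Then $L(\lambda')$ is the head of $L(\lambda^\circ)*M_{e\sigma}$ for a unique cuspidal $L(\lambda^\circ)$ and a unique partition $\sigma=\sigma(\lambda)$.

Let $\lambda[\sigma']$ be the $l$-partition obtained by replacing $\sigma$ with $\sigma'$ in this recipe. The $\mathfrak{sl}_\infty$-crystal adds or removes one box of $\sigma$. Let $D(\lambda)$ be the simple $H_a^\Lambda$-module $\tilde f_{i_1}\cdots\tilde f_{i_a}\mathbf 1$, where $\Lambda=\Lambda(L(\lambda^\circ))$ and $\mathbf 1$ is the simple $H^\Lambda_0$-module.

### 1.3. New results

A *segment* is an integer interval $[i,j]$. Define an operator on crystal vertices recursively by
$$\tilde f_{[i,j]}x=\tilde f_j^{\,n+1}\,\tilde f_{[i,j-1]}\,\tilde e_j^{\,n}x,\qquad n=\varepsilon_j(x),\qquad \tilde f_{[i,i-1]}=\mathrm{id}.\tag{1}$$
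Here $\varepsilon_j(x)=\max\{n:\tilde e_j^nx\ne0\}$, indices are read modulo $e$, and all operators send $0$ to $0$. A sequence of nonempty segments $I_1=[i_1,j_1],\dots,I_h=[i_h,j_h]$ is *admissible* if $i_1\le\dots\le i_h$ and all the segments lie in one interval of $e-1$ consecutive integers.

**Theorem 1 (Pieri rule).** *Let $\mu$ be any $l$-partition, and let $m=r+ek$ with $0\le r<e$. The head and socle of $L(\mu)*M_{(m)}$ are isomorphic and multiplicity-free. The module $L(\lambda)$ occurs in them if and only if*
$$\lambda=\tilde f_{I_h}\cdots\tilde f_{I_1}\big(\mu[\sigma]\big),$$
*where $\sigma/\sigma(\mu)$ is a horizontal strip of size $k$ and $(I_1,\dots,I_h)$ is admissible of total length $r$.*

For $m=1$ this is Shan's branching graph. For $m=e$ it is the $\mathfrak{sl}_\infty$-crystal, with every multiplicity equal to one. Since both crystals are known explicitly, the rule is combinatorial for all $m$.

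The segment operators are needed. Take $l=1$, $\mathbf s=(0)$, $e=3$, $\mu=(1,1)$ and $m=2$. The classical Pieri rule gives $L(\mu)*M_{(2)}=L(2,1,1)\oplus L(3,1)$, because both partitions are $3$-cores. Here
$$(2,1,1)=\tilde f_1^2\mu,\qquad (3,1)=\tilde f_{[1,2]}\mu=\tilde f_2^2\tilde f_1\tilde e_2\mu,$$
and there is no directed path from $\mu$ to $(3,1)$ in Shan's crystal.

The next theorem treats all simple modules of $\mathcal O^A_m$. Every partition is uniquely $\nu+e\tau$ with $\nu$ $e$-restricted, meaning $\nu_i-\nu_{i+1}<e$ for all $i$. Put $D^\nu=\mathrm{KZ}(M_\nu)$.

**Theorem 2 (factorization).** *The head and socle of $L(\mu)*M_{\nu+e\tau}$ are isomorphic. Let $|\lambda|=|\mu|+|\nu|+e|\tau|$. The multiplicity of $L(\lambda)$ in them is zero unless $\lambda^\circ=\mu^\circ$ and $|\sigma(\lambda)|=|\sigma(\mu)|+|\tau|$. In that case it equals*
$$c^{\sigma(\lambda)}_{\sigma(\mu),\tau}\cdot\dim\operatorname{Hom}_{H_a^\Lambda\otimes H(S_{|\nu|})}\big(D(\mu)\boxtimes D^\nu,\ D(\lambda)\big),$$
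*where $c$ is the Littlewood–Richardson coefficient and $H_a^\Lambda$ is the algebra acting on $D(\mu)$.*

These theorems rest on two further results. Put $B_b=(\mathbb C[y]/(y-1)^l)^{\otimes b}\rtimes S_b$.

**Theorem 3.** *For cuspidal $L$ and all $a,b\ge0$,*
$$\operatorname{End}(L*V^{*a}*C^{*b})^{\mathrm{op}}\cong H_a^{\Lambda(L)}\otimes B_b.$$

This extends the cases $a=0$ and $l\le2$ cited above.

Let $\mathrm{triv}$ denote the $H(S_r)$-module on which every $T_i$ acts by $q$. All affine Hecke algebra modules below are finite-dimensional, with $X$-eigenvalues in $q^{\mathbb Z}$.

**Theorem 4.** *Let $r<e$, and let $D'$ and $D$ be simple modules over $\widehat H_p$ and $\widehat H_{p+r}$. Then*
$$\dim\operatorname{Hom}_{\widehat H_p\otimes H(S_r)}(D'\boxtimes\mathrm{triv},D)\le1.$$
*Equality holds if and only if $D=\tilde f_{I_h}\cdots\tilde f_{I_1}D'$ for an admissible sequence of total length $r$.*

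The case $r=1$ is due to Grojnowski and Vazirani [GV]. Theorem 4 is a root-of-unity version of Chan's rule, from which we take the idea of ordered segments. Our proof is independent of his and uses no $p$-adic groups.

We do not compute the Hecke algebra factor in Theorem 2 for arbitrary $\nu$.

## 2. Preliminaries

Let $H_n$ be the Ariki–Koike algebra of $W_n$, with $X_1=T_0$ and $X_{j+1}=q^{-1}T_jX_jT_j$. We use the following known facts.

**(F1)** Parabolic induction and restriction are exact, biadjoint, and commute with $\mathrm{KZ}$. On Grothendieck groups, in the bases of standard modules, they are induction and restriction of characters [BE], [Sh, 1.6, 2.1, 2.3, 2.9].

**(F2)** If $\Phi,\Psi$ are exact functors between categories $\mathcal O$ that preserve projectives, then $\operatorname{Hom}(\Phi,\Psi)\to\operatorname{Hom}(\mathrm{KZ}\,\Phi,\mathrm{KZ}\,\Psi)$ is bijective. This is [Sh, Lemma 2.4], whose proof applies to any pair of the groups used here.

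**(F3)** The central element $Z_n=X_1\cdots X_n$ lifts to the centre of $\mathcal O_n$. Its only eigenvalue on $\Delta(\lambda)$ is $\prod_{x\in\lambda}q^{\operatorname{res}x}$. The functors $E_i,F_i$ induce the Fock space action on the Grothendieck group [Sh, 4.4, 4.5].

**(F4)** For $m\geq1$, the only simple modules of $\mathcal O_m^A$ killed by all proper parabolic restrictions are $V$ and $C$. The class $[C]$ is the power sum $p_e$ [BEG]. For $e$-restricted $\nu$ we have $\mathrm{KZ}(M_\nu)\ne0$, and
$$M_\nu*M_{e\tau}\cong M_{\nu+e\tau},\qquad M_{e\tau}*C\cong\bigoplus_{\tau'=\tau+\square}M_{e\tau'}.$$
See [SV, §5], or [BL, §2.5] for a statement covering all $e\ge2$.

**(F5)** The elements $X^\alpha T_w$, with $0\le\alpha_j<l$ and $w\in S_n$, form a basis of $H_n$. The coefficient of $1$ in this basis is a nondegenerate symmetric trace, denoted $\operatorname{tr}$ [MM]. The same holds for $H_a^\Lambda$.

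Any composite of inductions, restrictions and permutations of factors corresponds under $\mathrm{KZ}$ to tensoring with a bimodule. By (F2), bimodule maps lift uniquely to natural transformations. Identities between these lifts can therefore be checked in the Hecke algebras. In particular, $*$ is associative.

As in [SV], we obtain two natural isomorphisms. Let $N\in\mathcal O_n$, $M\in\mathcal O_m^A$ and $M'\in\mathcal O_{m'}^A$.

* The braiding $\beta_{M,M'}:M*M'\to M'*M$ lifts right multiplication by $T_w$, where $w$ exchanges the two blocks.
* The automorphism $y_{N,M}$ of $N*M$ lifts right multiplication by $X_{n+1}\cdots X_{n+m}=Z_{n+m}Z_n^{-1}$.

Repeated use of $T_jX_jT_j=qX_{j+1}$ gives
$$y_{N*M,M'}=q^{-mm'}(1*\beta_{M',M})(y_{N,M'}*1)(1*\beta_{M,M'}).\tag{2}$$
By its definition in [Sh], $F_iN$ is the generalized $q^i$-eigenspace of $y_{N,V}$.

**Lemma 5.** *For every $N$, the only eigenvalue of $y_{N,C}$ is $u=\prod_{i\in\mathbb Z/e}q^i$. Moreover, $\beta_{C,V}\beta_{V,C}=1$ and $\beta_{C,C}^2=1$.*

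*Proof.* We may assume that $Z_n$ has a single eigenvalue $z$ on $N$. Then $[N]$ is a combination of classes $[\Delta(\mu)]$ with that eigenvalue. By the Murnaghan–Nakayama rule, $[\Delta(\mu)*C]$ is a signed sum of classes $[\Delta(\lambda)]$, where $\lambda/\mu$ is a rim $e$-hook in one component. Such a hook contains each residue once. Hence the only eigenvalue of $Z_{n+e}$ on $N*C$ is $zu$. This proves the first claim.

Now take $l=1$ and $n=0$ in (2). Since $C$ is simple and $q^e=1$, we get $\beta_{C,M}\beta_{M,C}=u^{-1}y_{M,C}$, which is unipotent. For $M=V$ or $M=C$, the module $M*C$ is semisimple and multiplicity-free by (F4). Its only unipotent automorphism is the identity. ∎

## 3. Proof of Theorem 3

Let $L\in\mathcal O_n$ be cuspidal, and put
$$W=W_{n+a+eb},\quad U=W_n\times S_1^a\times S_e^b,\quad K=L\boxtimes V^{\boxtimes a}\boxtimes C^{\boxtimes b},\quad P=\operatorname{Ind}_U^WK.$$

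**Step 1: an upper bound.** The virtual character $[K]$ restricts to zero on every proper parabolic subgroup of $U$. Intersections of parabolic subgroups are parabolic. Mackey's formula for characters therefore gives:

**(M)** If $U_1$ is parabolic and $\operatorname{Res}_{U_1}P\ne0$, then $U_1$ contains a conjugate of $U$.

For $U_1=U$, only the cosets in $N_W(U)/U$ contribute. There are $d=l^{a+b}a!\,b!$ of them. They have representatives acting on $U$ by permuting the factors $S_e$, so they fix $[K]$. Thus
$$[\operatorname{Res}_UP]=d[K],\qquad \dim\operatorname{End}P=\dim\operatorname{Hom}(K,\operatorname{Res}_UP)\le d.\tag{3}$$

**Step 2: generators and relations.** Right multiplication by $X_{n+j}$ for $1\le j\le a$, and by $T_{n+j}$ for $1\le j<a$, gives a homomorphism $\widehat H_a\to\operatorname{End}(P)^{\mathrm{op}}$.

Since $E_iL=0$, we have $[E_iF_iL]=\Lambda_i[L]$. Hence $\dim\operatorname{End}(F_iL)\le\Lambda_i$, and so $(y_{L,V}-q^i)^{\Lambda_i}$ vanishes on $F_iL$. The homomorphism therefore factors through $H_a^\Lambda$.

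Let $y_j$ be the endomorphism given by $u^{-1}$ times the product of the $X$'s in the $j$-th block of size $e$. Let $t_j=\pm\beta_{C,C}$ act on blocks $j$ and $j+1$. We fix the sign so that $\pm\beta_{C,C}$ acts as $1$ on $M_{(2e)}\subset C*C$.

The $y_j$ commute with each other, and the $y_j$ and $t_j$ commute with $H_a^\Lambda$. The $t_j$ satisfy the braid relations, and $t_j$ commutes with $y_k$ for $k\ne j,j+1$. Lemma 5 and (2) give
$$t_j^2=1,\qquad t_jy_jt_j=y_{j+1}.$$
They also show that $y_1$ is conjugate to $u^{-1}y_{L,C}*1$. Now $u^{-1}y_{L,C}$ is unipotent, and $\dim\operatorname{End}(L*C)\le l$ by (3). So $(y_1-1)^l=0$.

We have constructed a homomorphism
$$R:=H_a^\Lambda\otimes B_b\longrightarrow\operatorname{End}(P)^{\mathrm{op}}.\tag{4}$$
Since $\dim R=d$, it remains to prove injectivity.

**Step 3: injectivity.** Let $H'\subset H$ be the Hecke algebras of $U\subset W$. The restriction of $\operatorname{tr}$ to $H'$ is the tensor product of the traces of its factors, so it is nondegenerate. Hence
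$$\operatorname{tr}(h'\operatorname{pr}(h))=\operatorname{tr}(h'h)\qquad(h'\in H')$$
defines an $H'$-bimodule map $\operatorname{pr}:H\to H'$ with $\operatorname{pr}(1)=1$.

The inclusion $H'\subset H$ and the map $\operatorname{pr}$ lift to natural transformations $\mathrm{Id}\to\operatorname{Res}\operatorname{Ind}\to\mathrm{Id}$. For $f\in\operatorname{End}P$, let $\theta(f)\in\operatorname{End}K=\mathbb C$ be the composite
$$K\longrightarrow\operatorname{Res}P\xrightarrow{\operatorname{Res}f}\operatorname{Res}P\longrightarrow K.$$
Then $\theta(1)=1$.

The algebra $R$ has a basis $X^\alpha y^\kappa T_vt_{v'}$, with exponents in $[0,l-1]$, $v\in S_a$ and $v'\in S_b$. Up to a nonzero scalar, such an element acts by right multiplication by some $g=X^\gamma T_w\in H$, together with a permutation of the identical factors $C$. Here:

* $0\le\gamma_j<l$ for all $j$, and $\gamma_j=0$ for $j\le n$;
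* $X^\gamma$ centralizes $H'$;
* $w$ lies in $S_n\times S_e^b$ only if $v=v'=1$.

Let $h'=X^\delta T_z$ be a basis element of $H'$, so that $\delta$ is supported on the first $n$ positions. Then
$$\operatorname{tr}(h'g)=\operatorname{tr}(X^{\delta+\gamma}T_zT_w).$$
By (F5), this vanishes unless $\delta=\gamma=0$ and $w=z^{-1}$. Thus $\operatorname{pr}(g)=0$ for every basis element of $R$ other than $1$. The value of $\theta$ on that element is induced by the bimodule map $h'\mapsto\operatorname{pr}(h'g)$, so it is also zero.

The pullback of $\theta$ to $R$ is therefore the coefficient of $1$. This form is nondegenerate on $H_a^\Lambda$ by (F5). It is nondegenerate and symmetric on $B_b$, because the coefficient of $y^0$ is nonzero on the socle $\mathbb C(y-1)^{l-1}$ of $\mathbb C[y]/(y-1)^l$. The kernel of (4) is an ideal on which this form vanishes, so the kernel is zero. ∎

Equality now holds in (3). Consequently
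$$\operatorname{Res}_UP\cong K^{\oplus d}.\tag{5}$$

## 4. Proof of Theorem 2

Let $\mathcal C(P)$ be the category of subquotients of finite direct sums of copies of $P$. As in Harish-Chandra theory (compare [LS]), consider
$$G=\operatorname{Hom}(P,-)=\operatorname{Hom}(K,\operatorname{Res}_U-):\mathcal C(P)\to R\text{-mod}.$$
By (5), $\operatorname{Res}_UN$ is a direct sum of copies of $K$ for every $N\in\mathcal C(P)$. So $G$ is exact, and $GN=0$ if and only if $\operatorname{Res}_UN=0$. By biadjointness, $G$ kills no nonzero submodule or quotient of a sum of copies of $P$.

**Lemma 6.**

1. *The simple quotients and simple submodules of $P$ coincide. The functor $G$ puts them in bijection with the simple $R$-modules.*
2. *If $N$ is a quotient and $N'$ a submodule of sums of copies of $P$, then $\operatorname{Hom}(N,N')\cong\operatorname{Hom}_R(GN,GN')$.*
3. *Every simple module of $\mathcal O$ is a quotient of $P$ for exactly one triple $(L,a,b)$.*

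*Proof.* (1) For simple $S\in\mathcal C(P)$, both $\operatorname{Hom}(P,S)$ and $\operatorname{Hom}(S,P)$ are nonzero exactly when $\operatorname{Res}_US\ne0$. The bijection is the usual one for the projective object $P$ of $\mathcal C(P)$.

(2) The map is injective because $G$ kills no nonzero submodule of $N'$. Given $f:GN\to GN'$, choose a surjection $p:P^{\oplus k}\to N$. Then $f\cdot G(p)=G(g)$ for some $g:P^{\oplus k}\to N'$. The submodule $g(\ker p)$ is killed by $G$, so it is zero. Thus $g$ factors through $N$ and induces $f$.

(3) Restrict the simple module to $W_n\times S_{m_1}\times\cdots$ with nonzero result, taking $n$ minimal and then the number of blocks maximal. By (F4), a simple submodule of this restriction is an external product of a cuspidal module with copies of $V$ and $C$. Adjunction and the braiding give existence.

If $P$ and $P'$ share a simple quotient, then by (1) there are nonzero maps between them in both directions. By (M), their parabolic subgroups are conjugate, so $n,a,b$ agree. Then (5) shows that the cuspidal modules agree. ∎

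Now let $P'=L*V^{*a'}*C^{*b'}$, and let $P''=V^{*a''}*C^{*b''}$ in type $A$. Denote the associated data by $R',G',U'$ and $R'',G'',U''$. Theorem 3 for $l=1$ gives $R''=H(S_{a''})\otimes\mathbb CS_{b''}$.

The braiding identifies $P'*P''$ with $P$, where $a=a'+a''$ and $b=b'+b''$. The resulting map $R'\otimes R''\to R$ is the standard parabolic embedding. For the generators $X_j,T_j,t_j$ this follows from naturality. For the $y_j$ it follows from naturality, (2), and $\beta_{C,V}=\beta_{V,C}^{-1}$.

**Lemma 7.** *For $N'\in\mathcal C(P')$ and $N''\in\mathcal C(P'')$, the natural map*
$$R\otimes_{R'\otimes R''}(G'N'\boxtimes G''N'')\longrightarrow G(N'*N'')$$
*is an isomorphism.*

*Proof.* We first show that the target vanishes if $G'N'=0$ or $G''N''=0$. Suppose $\operatorname{Res}_U(N'*N'')\ne0$. Mackey's formula gives a parabolic subgroup $U_1\times U_2$, contained in a conjugate of $U$, with $\operatorname{Res}_{U_1}N'\ne0$ and $\operatorname{Res}_{U_2}N''\ne0$. By (M), the groups $U_1$ and $U_2$ contain conjugates of $U'$ and $U''$. Since $|U|=|U'||U''|$, they equal these conjugates. Hence $G'N'\ne0$ and $G''N''\ne0$.

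The target is exact in each variable. It follows that both sides invert any morphism in the first variable whose kernel and cokernel are killed by $G'$, and likewise in the second variable. Lifting a free presentation of $G'N'$ gives such a morphism
$$\operatorname{coker}(P'^{\oplus j}\to P'^{\oplus k})\to N',$$
and the same applies to $N''$. Both sides are right exact, so we are reduced to $(N',N'')=(P',P'')$. There both sides equal $R$. ∎

**The labels in type $A$.** The functor $\mathrm{KZ}$ gives an $H(S_a)$-linear map $\operatorname{Hom}(V^{*a},M)\to\mathrm{KZ}(M)$. It is injective, because a nonzero quotient of $V^{*a}$ has nonzero restriction to the trivial group. The dimensions agree by (F1). Thus $G(M_\nu)=D^\nu$ for $e$-restricted $\nu$.

By (F4) and Lemma 6, we have $G(M_{e\tau})=S^{\pi(\tau)}$, a Specht module, for some size-preserving bijection $\pi$ of partitions. By (F4) and Lemma 7, $\pi$ is an automorphism of Young's lattice. It fixes $(2)$ by our choice of sign. A partition of size at least $3$ is determined by the set of partitions it covers, so $\pi$ is the identity. Therefore
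$$G(M_{\nu+e\tau})=D^\nu\otimes S^\tau.\tag{6}$$

**The labels in general.** The simple $R$-modules are the $D\otimes S^\sigma$, with $D$ a simple $H_a^\Lambda$-module and all $y_j$ acting as $1$. Lemma 6 thus labels the simple modules of $\mathcal O$ by triples $(L,D,\sigma)$.

Apply Lemma 7 with $N''=V$. By (2) and Lemma 5, the operator $y_{N',V}$ corresponds to right multiplication by $X_{a'+1}$. So $G$ intertwines $F_i$ with $i$-induction for the algebras $H_a^\Lambda$. By Lemma 6(2),
$$\tilde f_i(L,D,\sigma)=(L,\tilde f_iD,\sigma).\tag{7}$$
The same then holds for the partial inverse $\tilde e_i$.

Next, $G(L*M_{e\sigma})=B_b\otimes_{\mathbb CS_b}S^\sigma$ has simple head $S^\sigma$. So $L*M_{e\sigma}$ has simple head, labelled $(L,\mathbf 1,\sigma)$. Hence $L(\lambda)$ has the label $(L(\lambda^\circ),D(\lambda),\sigma(\lambda))$ described in §1.2.

**End of the proof.** Put $N=L(\mu)*M_{\nu+e\tau}$, and choose $P',P''$ corresponding to the two factors. Then $N$ is both a quotient and a submodule of $P=P'*P''$. Lemma 6 gives the vanishing statement of the theorem. It also shows that multiplicities in the head and socle of $N$ equal those in the head and socle of $GN$. By Lemma 7 and (6),
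$$GN=R\otimes_{R'\otimes R''}\big((D(\mu)\otimes S^{\sigma(\mu)})\boxtimes(D^\nu\otimes S^\tau)\big).$$
Frobenius reciprocity gives the stated formula for the head.

The algebras $R$ and $R'\otimes R''$ are symmetric, and the first is free over the second. So induction is isomorphic to coinduction. Their simple modules are self-dual under the anti-involution fixing the generators. Hence $GN$ is self-dual, and its head and socle are isomorphic. ∎

## 5. Proof of Theorem 4

Write $\circ$ for the induction product of affine Hecke algebra modules. Composition of maps is written by juxtaposition. The *words* of a module are the residue sequences of its generalized $X$-eigenvalues. A segment $[i,j]$ also denotes the one-dimensional module with word $(i,i+1,\dots,j)$ on which all $T_k$ act by $q$. A *principal series* is a product $[i_1]\circ\dots\circ[i_r]$.

We use the following standard facts; see [GV] and [Kl, Chapters 3–5].

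* The Mackey theorem holds. In particular, the words of $A\circ B$ are the shuffles of words of $A$ and $B$.
* The module coinduced from $A\boxtimes B$ is $B\circ A$. Duality reverses products and fixes simple modules.
* The module $L(i^n)=[i]^{\circ n}$ is the only simple module with word $i^n$. Its simultaneous $X$-eigenspace is one-dimensional.
* If $D$ is simple and $n=\varepsilon_i(D)$, the part of its restriction with last $n$ letters equal to $i$ is $\tilde e_i^nD\boxtimes L(i^n)$. Here $\varepsilon_i(D)$ is the largest number of final letters $i$ in a word of $D$. The mirror statement holds for initial letters.

By [BK, Ro], these module categories, with their products, are equivalent to those of the symmetric quiver Hecke algebras of type $A^{(1)}_{e-1}$. So the results of [KKKO] apply.

Call an interval of $e-1$ consecutive integers a *window*. The quiver Hecke algebras of a window have finite type $A$, exactly as for generic $q$. Zelevinsky's results [Ze] therefore give, for segments in a window:

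**(S1)** If $I,J$ are nested, or if $I\cup J$ is not an interval, then $I\circ J\cong J\circ I$ is simple.

**(S2)** The module $[i,j]$ is a quotient of $[i,k]\circ[k+1,j]$ and a submodule of $[k+1,j]\circ[i,k]$.

For simple modules $D'$ and $D$ over $\widehat H_p$ and $\widehat H_{p+r}$, put
$$N(D',D)=\operatorname{Hom}_{\widehat H_p}(D',D).$$
This is an $\widehat H_r$-module through the last $r$ positions, and
$$\operatorname{Hom}(Y,N(D',D))=\operatorname{Hom}(D'\circ Y,D).$$
The space in Theorem 4 is $\operatorname{Hom}_{H(S_r)}(\mathrm{triv},N(D',D))$.

We embed $N(D',D)$ in a principal series, find a product of segments inside it, and then remove these segments one at a time.

**Lemma 8.** *For every $r$, the module $N(D',D)$ embeds in a principal series.*

*Proof.* We use induction on $p+r$. We may assume that $p+r>0$ and $N(D',D)\ne0$. Choose a letter $i$ that begins a word of $D$. Let $c>0$ and $c'$ be the largest numbers of initial letters $i$ in words of $D$ and $D'$. Since $D'$ embeds in the restriction of $D$, and $D$ is a quotient of $D'\circ N(D',D)$, the number $d=c-c'$ lies in $[0,r]$.

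Let $\rho_j$ denote restriction after position $j$, followed by projection onto the words beginning with $i^j$. Then
$$\rho_cD=L(i^c)\boxtimes Q,\qquad \rho_{c'}D'=L(i^{c'})\boxtimes Q',$$
where $Q,Q'$ are simple and have no words beginning with $i$.

A nonzero map $D'\circ Y\to D$ is surjective. Hence $\rho_c$ gives an injection
$$\operatorname{Hom}(D'\circ Y,D)\hookrightarrow\operatorname{Hom}(\rho_c(D'\circ Y),L(i^c)\boxtimes Q).$$
The Mackey filtration of $\rho_c(D'\circ Y)$ is natural in $Y$. Its layers are induced from $\rho_jD'\boxtimes\rho_{c-j}Y$, for $j\le c'$.

Suppose the $j$-th layer has a nonzero map to $L(i^c)\boxtimes Q$. By adjunction, $\rho_jD'$ then has a nonzero map to the restriction of $L(i^c)\boxtimes Q$ to $\widehat H_j\otimes\widehat H_{p-j}$. So $D'$ embeds in the corresponding coinduced module. The words of that module are shuffles of $i^j$ with words not beginning with $i$. This forces $c'\le j$.

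Only the layer $j=c'$ can therefore contribute. Put $N_0=N(L(i^{c'}),L(i^c))$. We obtain an injection, natural in $Y$,
$$\operatorname{Hom}(Y,N(D',D))\hookrightarrow\operatorname{Hom}(\rho_dY,N_0\boxtimes N(Q',Q))=\operatorname{Hom}(Y,N(Q',Q)\circ N_0).$$
By Yoneda's lemma, $N(D',D)$ embeds in $N(Q',Q)\circ N_0$.

It remains to identify $N_0$. Consider the subspace $L(i^{c'})\boxtimes N_0\subset L(i^c)$. Symmetric polynomials in the first $c'$ variables, and those in all $c$ variables, act on it by scalars. Hence so do those in the last $d$ variables. The corresponding central quotient of $\widehat H_d$ has dimension $(d!)^2$ and has the simple module $L(i^d)$ of dimension $d!$. It is thus a matrix algebra, and $N_0$ is a direct sum of copies of $L(i^d)$. There is only one copy, because the simultaneous $X$-eigenspace of $L(i^c)$ is one-dimensional. The induction hypothesis applied to $N(Q',Q)$ finishes the proof. ∎

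An *admissible product* is a module $I_1\circ\dots\circ I_h$ given by an admissible sequence.

**Lemma 9.** *Let $r<e$.*

1. *Every principal series of $\widehat H_r$ contains an admissible product. It can be chosen in any window representing the residues of the series.*
2. *Every nonzero quotient of an admissible product of total length $r$ contains $\mathrm{triv}$ as an $H(S_r)$-submodule.*

*Proof.* (1) Since $r<e$, the residues can be represented in a window. By induction, it suffices to find an admissible product inside $A\circ[x]$ when $A$ is one. Group the segments of $A$ by their starting points:
$$A=A_{\le x}\circ A_{x+1}\circ A_{>x+1}.$$
By (S1), $[x]$ commutes with $A_{>x+1}$. If no segment starts at $x+1$, we are done.

Otherwise write $A_{x+1}\cong A'\circ[x+1,j]$, with $[x+1,j]$ a longest segment of $A_{x+1}$. By (S2), $[x+1,j]\circ[x]$ contains $[x,j]$, and this segment commutes with $A'$ by (S1). So $A\circ[x]$ contains the admissible product
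$$A_{\le x}\circ[x,j]\circ A'\circ A_{>x+1}.$$

(2) Fix a window. For a multiset $\gamma$ in it, let $\Pi_\gamma$ be the principal series with the letters of $\gamma$ in weakly increasing order. Its word space for the weakly increasing word is an external product of modules $L(i^n)$. This space is simple over the corresponding parabolic subalgebra and generates $\Pi_\gamma$. So $\Pi_\gamma$ has a simple head $\Gamma$, which occurs exactly once as a composition factor.

We claim that every admissible product with content $\gamma$ is a quotient of $\Pi_\gamma$. By (S1) and (S2), the module $[i,j]\circ L(i^n)\cong L(i^n)\circ[i,j]$ is a quotient of $L(i^{n+1})\circ[i+1,j]$. Induction on $j-i$ now shows that $[i,j]\circ\Pi_\delta$ is a quotient of $\Pi_{\delta+[i,j]}$ whenever all letters of $\delta$ are at least $i$. The claim follows by induction on the number of segments. Thus all admissible products with content $\gamma$ have head $\Gamma$.

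The dual of $\Pi_\gamma$ is a principal series with simple socle $\Gamma$. By (1) it contains an admissible product $A_0$. Both the head and the socle of $A_0$ are $\Gamma$, which occurs only once, so $A_0=\Gamma$. As an $H(S_r)$-module, $A_0$ is induced from a trivial module. Since $H(S_r)$ is semisimple for $r<e$, it follows that $\Gamma$ contains $\mathrm{triv}$. So does every module with quotient $\Gamma$. ∎

The next lemma adapts the $R$-matrix argument of [KKKO].

**Lemma 10.** *Let $I$ be a segment in a window, and let $D'$ be simple. Then $D'\circ I$ has a simple head $D''$. If $D$ is simple and $I\circ A$ embeds in $N(D',D)$, with $A\ne0$, then $A$ embeds in $N(D'',D)$.*

*Proof.* Let $I_z$ be the deformation of $I$ with spectral parameter $z$. By [KKKO, §1.2], there are homomorphisms
$$\mathbf R_Y:Y\circ I_z\to I_z\circ Y,$$
natural in $Y$ and nonzero for $Y\neq0$, such that $\mathbf R_{Y\circ Y'}=(\mathbf R_Y\circ1)(1\circ\mathbf R_{Y'})$. Let $s_Y$ be the order of vanishing of $\mathbf R_Y$ at $z=0$, and put $\mathbf r_Y=(z^{-s_Y}\mathbf R_Y)|_{z=0}\ne0$.

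The module $I\circ I$ is simple by (S1), so $\mathbf r_I$ is a nonzero scalar. By [KKKO, Theorem 3.2], $D'\circ I$ has simple head $D''\cong\operatorname{im}\mathbf r_{D'}$.

Let $\varphi:D'\circ I\circ A\to D$ correspond to the given embedding. It is surjective, and naturality gives
$$\mathbf R_D(\varphi\circ1)=(1\circ\varphi)\mathbf R_{D'\circ I\circ A}.$$
The right side is divisible by $z^s$, where $s=s_{D'}+s_I+s_A$. Since $\varphi$ is surjective, $\mathbf R_D$ is also divisible by $z^s$. Divide by $z^s$, set $z=0$, and use that $\mathbf r_I$ is a nonzero scalar. This gives a map $\xi:D\circ I\to I\circ D$ with
$$\xi\,(\varphi\circ1_I)=(1_I\circ\psi)(\mathbf r_{D'}\circ1_{A\circ I}),\qquad \psi=\varphi\,(1_{D'}\circ\mathbf r_A).\tag{8}$$
The map $\psi:D'\circ A\circ I\to D$ is nonzero, because it corresponds to the nonzero composite
$$A\circ I\xrightarrow{\mathbf r_A}I\circ A\hookrightarrow N(D',D).$$

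We claim that the right side of (8) is nonzero. Otherwise
$$(\operatorname{im}\mathbf r_{D'})\circ(A\circ I)\subset I\circ\ker\psi$$
inside $I\circ D'\circ(A\circ I)$. By [KKKO, Lemma 3.1], there is then a submodule $Z\subset D'$ with $\operatorname{im}\mathbf r_{D'}\subset I\circ Z$ and $Z\circ A\circ I\subset\ker\psi$. The first inclusion forces $Z=D'$. The second then gives $\psi=0$, a contradiction.

Thus $\xi\ne0$. By (8), $\xi$ kills $\varphi((\ker\mathbf r_{D'})\circ A)\circ I$. So $\varphi((\ker\mathbf r_{D'})\circ A)$ is a proper submodule of $D$, hence zero. Therefore $\varphi$ factors through $D''\circ A$, and we get a map $A\to N(D'',D)$.

If $A_0$ is its kernel, then $\varphi$ kills $D'\circ I\circ A_0$. Since $I\circ A\to N(D',D)$ is injective, $A_0=0$. ∎

**Lemma 11.** *For a segment $[i,j]$ in a window and a simple module $D$, the head of $D\circ[i,j]$ is $\tilde f_{[i,j]}D$.*

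*Proof.* Let $S$ be this head. Put $n=\varepsilon_j(D)$ and $Q=\tilde e_j^nD$. Then $D$ is a quotient of $Q\circ L(j^n)$. By (S1) and (S2), $S$ is a quotient of
$$Q\circ[i,j-1]\circ L(j^{n+1}).$$
Hence $\varepsilon_j(S)\ge n+1$. The words of $D\circ[i,j]$ end in at most $n+1$ letters $j$, so $\varepsilon_j(S)=n+1$. Frobenius reciprocity now shows that $\tilde e_j^{n+1}S$ is a quotient of $Q\circ[i,j-1]$. By induction on the length of the segment, $\tilde e_j^{n+1}S=\tilde f_{[i,j-1]}Q$. This is (1). ∎

*Proof of Theorem 4.* By Lemma 8, embed $N=N(D',D)$ in a principal series $\Pi$. As a module over the semisimple algebra $H(S_r)$, $\Pi$ is the regular module. It contains $\mathrm{triv}$ exactly once, which proves the bound.

Suppose that $N$ contains $\mathrm{triv}$. Then $\Pi/N$ does not. By Lemma 9, $\Pi$ contains an admissible product $I_1\circ\dots\circ I_h$, and its image in $\Pi/N$ must be zero. So this product lies in $N$. Applying Lemmas 10 and 11 to $I_1,\dots,I_h$ in turn gives
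$$N(\tilde f_{I_h}\cdots\tilde f_{I_1}D',D)\ne0.$$
Both arguments are simple $\widehat H_{p+r}$-modules, so they are isomorphic.

Conversely, suppose that $D=\tilde f_{I_h}\cdots\tilde f_{I_1}D'$. By Lemma 11, $D$ is a quotient of $D'\circ I_1\circ\dots\circ I_h$. So there is a nonzero map $I_1\circ\dots\circ I_h\to N$. Its image contains $\mathrm{triv}$ by Lemma 9(2). ∎

## 6. Proof of Theorem 1

Apply Theorem 2 with $\nu=(r)$ and $\tau=(k)$. The coefficient $c^{\sigma(\lambda)}_{\sigma(\mu),(k)}$ is $1$ if $\sigma(\lambda)/\sigma(\mu)$ is a horizontal strip of size $k$, and $0$ otherwise. Also $D^{(r)}=\mathrm{triv}$, by (F4) and [Sh, Lemma 3.1]. By Theorem 4, the Hecke algebra factor is at most $1$, and it equals $1$ exactly when
$$D(\lambda)=\tilde f_{I_h}\cdots\tilde f_{I_1}D(\mu)\tag{9}$$
for an admissible sequence of total length $r$.

Equation (9) is computed in the crystal of the affine Hecke algebras. We check that it can equally be computed in the crystal of the algebras $H_a^\Lambda$. The simple modules of these quotients form a subset $\mathcal B$ closed under all $\tilde e_i$. In the cyclotomic crystal, $\tilde f_i$ gives $0$ when the affine operator leaves $\mathcal B$, and the two operators otherwise agree.

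If $\tilde f_ID\in\mathcal B$, then $D\in\mathcal B$, because $D\boxtimes I$ embeds in the restriction of $\tilde f_ID$ by Lemma 11. Moreover, every intermediate vertex in (1) is obtained from $D$ or from $\tilde f_ID$ by operators $\tilde e_i$. So when (9) holds, the whole computation stays in $\mathcal B$. Conversely, a nonzero result in the cyclotomic crystal agrees with the affine one.

By (7), the condition $\lambda^\circ=\mu^\circ$ together with (9) is therefore equivalent to
$$\lambda=\tilde f_{I_h}\cdots\tilde f_{I_1}\big(\mu[\sigma(\lambda)]\big)$$
in Shan's crystal. This proves Theorem 1. ∎

**Corollary 12.** *For all $\lambda,\mu,\tau$ and all $e$-restricted $\nu$, the multiplicity of $L(\lambda)$ in the head of $L(\mu)*M_{\nu+e\tau}$ is at most $c^{\sigma(\lambda)}_{\sigma(\mu),\tau}\dim D^\nu$.*

*Proof.* We may assume that the two conditions of Theorem 2 hold. By Lemma 8, $N(D(\mu),D(\lambda))$ embeds in the regular module of the symmetric algebra $H(S_{|\nu|})$. The socle of that module contains $D^\nu$ exactly $\dim D^\nu$ times. Now apply Theorem 2. ∎

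## References

* [BE] R. Bezrukavnikov, P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009).
* [BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Finite-dimensional representations of rational Cherednik algebras*, Int. Math. Res. Not. (2003).
* [BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).
* [BL] R. Bezrukavnikov, I. Losev, *Categorical Heisenberg action I: rational Cherednik algebras*, arXiv:2408.02485.
* [Ch1] K. Y. Chan, *Construction of simple quotients of Bernstein–Zelevinsky derivatives and highest derivative multisegments I*, Trans. Amer. Math. Soc. Ser. B (2025).
* [Ch2] K. Y. Chan, *Quotient branching law for $p$-adic $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$ I*, arXiv:2212.05919.
* [GN] T. Gerber, E. Norton, *The $\mathfrak{sl}_\infty$-crystal combinatorics of higher level Fock spaces*, J. Comb. Algebra 2 (2018).
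* [GV] I. Grojnowski, M. Vazirani, *Strong multiplicity one theorems for affine Hecke algebras of type A*, Transform. Groups 6 (2001).
* [KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. 151 (2015); arXiv:1404.4125.
* [Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.
* [Lo1] I. Losev, *Highest weight $\mathfrak{sl}_2$-categorifications I: crystals*, Math. Z. 274 (2013).
* [Lo2] I. Losev, *Supports of simple modules in cyclotomic Cherednik categories $\mathcal O$*, arXiv:1509.00526.
* [LS] I. Losev, S. Shelley-Abrahamson, *On refined filtration by supports for rational Cherednik categories $\mathcal O$*, arXiv:1612.08211.
* [MM] G. Malle, A. Mathas, *Symmetric cyclotomic Hecke algebras*, J. Algebra 205 (1998).
* [Ro] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.
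* [Sh] P. Shan, *Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras*, Ann. Sci. Éc. Norm. Supér. 44 (2011). Numbering follows the arXiv version.
* [SV] P. Shan, E. Vasserot, *Heisenberg algebras and rational double affine Hecke algebras*, J. Amer. Math. Soc. 25 (2012).
* [Wi] S. Wilcox, *Supports of representations of the rational Cherednik algebra of type A*, Adv. Math. 314 (2017).
* [Ze] A. Zelevinsky, *Induced representations of reductive $p$-adic groups II*, Ann. Sci. Éc. Norm. Supér. 13 (1980).
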